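\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\Ex}{\mathbb{E}}

\title{Simplex measure of genuine multipartite entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bipartite entanglements of a tripartite pure state, raised to a suitable
power, form a triangle whose area quantifies genuine entanglement. We extend
this to any number $m$ of parties and any finite dimensions. If a bipartite
entanglement monotone $E$ obeys the triangle relation for four-partite pure
states, as the entanglement entropy and the tangle do, the values of $E^\alpha$
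on all bipartitions are the edges of a vertex-transitive simplex with
$N=2^{m-1}$ vertices. We prove that a root of its volume is a faithful genuine
$m$-partite entanglement monotone for
$0<\alpha\leqslant\frac12\log_2\frac{N}{N-1}$, and that this range is optimal
for the class, for every $m$. The main step is to show that the simplex has no
obtuse dihedral angle. We also show that continuity of $E$ does not imply a
triangle relation with any exponent, and we give an explicit exponent for
every monotone of trace form.
\end{abstract}

\section{Introduction}

Many quantum protocols need entanglement that involves all the parties at
once~\cite{Horodecki}. Bipartite entanglement of pure states is well
understood, so it is natural to try to build a genuine multipartite
entanglement measure (GMEM) from the entanglement across the bipartitions.

Ma \textit{et al}.~\cite{Ma} formulated the conditions for a GMEM and met them
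with the smallest bipartite concurrence. The geometric mean also
works~\cite{LiShang}. Xie and Eberly~\cite{XieEberly} began a geometric
approach with the concurrence triangle of three qubits. Guo, Jia, Li and
Huang~\cite{Guo} considered the triangle with edges $E^\alpha$ for a general
measure $E$, called the $E$-triangle, and tetrahedra for four parties. They
left open whether the areas and volumes are monotonic under local operations
and classical communication (LOCC), and they stated that no such symmetric
structure is available beyond four parties. The original triangle measure
turned out not to be an entanglement monotone~\cite{Ge23}. Ge \textit{et
al}.~\cite{Ge24} then settled the tripartite case: the area is a monotone for
every subadditive $E$ if $\alpha\leqslant1/2$, and this bound is optimal.

For more parties there are means of triangles~\cite{Jin},
quadrilaterals~\cite{Mishra}, tetrahedra~\cite{Xie24,GuoJin} and
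pyramids~\cite{Zhao}. These are limited to four parties or combine the
bipartitions through averages, and for the entropic tetrahedron of
Ref.~\cite{Xie24} the evidence given for monotonicity is numerical. Very
recently, Gharahi~\cite{Gharahi} obtained a monotone volume for every $m$ from
a different body, a polytope cut out by one slab for each bipartition. The
bipartite entanglements are its support values when they are submodular, as
entropies are. That construction does not decide whether a figure with
prescribed \emph{edges} has a monotone volume. The difficulty is that
shortening an edge can enlarge a simplex.

The purpose of this paper is to solve the edge problem for every $m$. We take
the $N=2^{m-1}$ bipartitions, including the trivial one, as vertices, and we
join two of them by an edge whose length is $E^\alpha$ evaluated on their
symmetric difference. For $m=3$ every face is the $E$-triangle, and for $m=4$
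the bipartition tetrahedron of Ref.~\cite{Guo} is a face. Our main result
(Theorems~\ref{main} and~\ref{sharp}) is that the volume gives an entanglement
monotone for every $E$ obeying the triangle relation if and only if
\begin{equation}\label{am}
\alpha\leqslant\alpha_m:=\frac12\log_2\frac{N}{N-1}.
\end{equation}

The paper proceeds as follows. Section 2 collects the definitions. Section 3
examines which measures obey the triangle relation. Section 4 constructs the
simplex and bounds its dihedral angles. Section 5 derives the measure and
proves that $\alpha_m$ is optimal, and Section 6 concludes. All Hilbert spaces
are finite dimensional, $m\geqslant3$, and we always write $\beta=2\alpha$.

\section{Preliminary}

\subsection{Multipartite entanglement}

A \emph{cut} of $A_1A_2\cdots A_m$ is a subset of the parties, identified with
its complement. Under symmetric difference, written $S+T$, the cuts form a
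group $\mG\cong\mathbb{Z}_2^{m-1}$ of order $N$. Its zero is the trivial cut.
We denote its characters by $\chi:\mG\to\{\pm1\}$. A pure state is biseparable
if it is a product across some cut $S\neq0$. A mixed state is biseparable if it
is a mixture of biseparable pure states. All other states are genuinely
entangled.

\subsection{Bipartite entanglement measure}

We consider measures given on pure states by $E(|\psi\ra^{AB})=h(\rho^A)$. The
function $h\geqslant0$ is always assumed to be continuous and concave, to
depend only on the nonzero eigenvalues, and to vanish exactly on pure states.
By Vidal's theorem~\cite{Vidal}, the convex roof of $E$ is an entanglement
monotone: it is convex and does not increase on average under LOCC. Examples
are the entanglement of formation $E_f$, for which $h$ is the von Neumann
entropy, the tangle $\tau=2(1-\tr\rho^2)$, and the concurrence $\sqrt\tau$.

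We write $t_k(\rho)$ for the sum of all but the $k$ largest eigenvalues of
$\rho$. It is concave, and $\tau\geqslant2t_1$. For an $m$-partite pure state,
$d_\psi(S)$ denotes the value of $E$ across the cut $S$, with $d_\psi(0)=0$.

\subsection{Genuine entanglement measure}

Following Refs.~\cite{Ma,Guo}, a \emph{faithful genuine $m$-partite
entanglement monotone} is a nonnegative convex function of the state that
vanishes exactly on biseparable states and does not increase on average under
$m$-partite LOCC. A continuous function $\mV$ of pure states is extended by
the convex roof
\begin{equation}\label{roof}
\mV(\rho)=\min\sum_ip_i\mV(|\psi_i\ra),
\end{equation}
where $\{p_i,|\psi_i\ra\}$ ranges over the pure-state decompositions of $\rho$.

\section{Triangle relation}

We call $E$ \emph{triangular} if
\begin{equation}\label{tri}
E(|\psi\ra^{AB|CD})\leqslant E(|\psi\ra^{AC|BD})+E(|\psi\ra^{AD|BC})
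\end{equation}
for all four-partite pure states. The tripartite triangle relation is the case
in which one party is trivial. Two cuts divide the parties into at most four
groups, so Eq.~\eqref{tri} gives
\begin{equation}\label{metric}
d_\psi(S+T)\leqslant d_\psi(S)+d_\psi(T),\qquad S,T\in\mG.
\end{equation}

The measure $E_f$ is triangular by subadditivity and weak monotonicity of the
entropy (see Ref.~\cite{Gharahi2}). The tangle is triangular
too~\cite{Bernal}. Indeed, if $F_S$ swaps two copies of $S$, then
$\tau=2\la1-F_S\ra$ in the state $|\psi\ra^{\otimes2}$, and
$(1-F_S)(1-F_T)\geqslant0$ gives Eq.~\eqref{metric}. Hence the concurrence is
also triangular. To treat other measures we need a perturbation bound.

\begin{lemma}\label{schmidt}
Let $\mathbf s$ and $\mathbf s'$ be the unit vectors of decreasingly ordered
Schmidt coefficients of $|\psi\ra$ across $AB|CD$ and $AC|BD$, padded with
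zeros. Then $\|\mathbf s-\mathbf s'\|\leqslant2\sqrt{t_1(\rho^{AD})}$.
\end{lemma}

\begin{proof}
The leading Schmidt term $|v\ra$ of $|\psi\ra$ across $AD|BC$ lies at distance
$\sqrt{t_1(\rho^{AD})}$ from $|\psi\ra$. Since it is a product across $AD|BC$,
it has the same Schmidt coefficients across the other two cuts, as observed in
Ref.~\cite{Guo}. The ordered singular values of a matrix are $1$-Lipschitz from
the Frobenius norm to the Euclidean norm~\cite{Mirsky}. Apply this to
$|\psi\ra$ and $|v\ra$ across each of the two cuts.
\end{proof}

Theorem 1 of Ref.~\cite{Guo} asserts that, in fixed dimension, some power of
any continuous measure obeys the tripartite relation. This needs a further
hypothesis, because the infimum that defines the exponent there can be zero.

\begin{pro}\label{trace}
(i) For $h=t_1+\sqrt{t_2}$, no positive power of $E$ obeys the triangle
relation on $\mathbb C^3\otimes\mathbb C^2\otimes\mathbb C^2$.

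(ii) Let $h(\rho)=\tr f(\rho)$, where $f\not\equiv0$ is continuous and concave
on $[0,1]$ and $f(0)=f(1)=0$. On states whose Schmidt ranks are at most $n$,
Eq.~\eqref{tri} holds for $E^\gamma$ with $\gamma=1/[2\log_2(1+2\sqrt n)]$.
\end{pro}

\begin{proof}
(i) For $\sqrt{1-2\epsilon}|000\ra+\sqrt\epsilon|110\ra+\sqrt\epsilon|201\ra$
with $\epsilon\leqslant1/3$, the three values of $E$ are
$2\epsilon+\sqrt\epsilon$, $\epsilon$ and $\epsilon$. The relation for
$E^\gamma$ reads $2\epsilon+\sqrt\epsilon\leqslant2^{1/\gamma}\epsilon$, which
fails for small $\epsilon$.

(ii) Call the three terms of Eq.~\eqref{tri} $x,y,z$. By symmetry we may assume
$z\leqslant y$. Since $\sqrt{f(v^2)}/v$ is nonincreasing,
\[
\sqrt{f(v^2)}\leqslant\sqrt{f(u^2)}+\sqrt{f((v-u)^2)},
\qquad0\leqslant u\leqslant v\leqslant1.
\]
If $s_k\geqslant s_k'$, use this with $(u,v)=(s_k',s_k)$. Otherwise use it for
$f(1-\cdot)$ with $u=\sqrt{1-s_k'^2}$ and $v=\sqrt{1-s_k^2}$, which are the
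norms of $\mathbf s'$ and $\mathbf s$ with the $k$th entry deleted. In both
cases $\delta=v-u\leqslant\|\mathbf s-\mathbf s'\|$, so
$\delta^2/4\leqslant\min\{t_1(\rho^{AD}),1/4\}$ by Lemma~\ref{schmidt}. Thus
$(1-\delta^2/4,\delta^2/4)$ majorizes the spectrum of $\rho^{AD}$, and
concavity gives
\[
f(\delta^2)+f(1-\delta^2)\leqslant4\left[f(\delta^2/4)+f(1-\delta^2/4)\right]
\leqslant4z.
\]
Hence $\sqrt{f(s_k^2)}\leqslant\sqrt{f(s_k'^2)}+2\sqrt z$, and Minkowski's
inequality yields $\sqrt x\leqslant\sqrt y+2\sqrt{nz}$. If $y=0$ we are done.
Otherwise put $p=\log_2(1+2\sqrt n)>1$. The function $(1+t^{1/p})^p$ is
concave, so it lies above its chord $1+2\sqrt n\,t$ on $[0,1]$. Taking
$t=\sqrt{z/y}$ gives $x^\gamma\leqslant y^\gamma+z^\gamma$.
\end{proof}

The function $h^\gamma$ is concave and LOCC does not raise Schmidt ranks. So on
any given system, the results below apply to $E^\gamma$ for every $E$ as in
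(ii), which includes all Tsallis entropies.

\section{The simplex structure for the $m$-partite state}

In this section $d:\mG\to[0,\infty)$ is any function with $d(0)=0$ that obeys
Eq.~\eqref{metric}. We call $d$ \emph{positive} if $d(S)>0$ for all $S\neq0$.
Thus $d_\psi$ is positive exactly when $|\psi\ra$ is genuinely entangled.

\subsection{Simplex based on bipartition}

We look for points $p_S$, $S\in\mG$, with $\|p_S-p_T\|=d(S+T)^\alpha$. Put
\begin{equation}\label{mu}
x(S)=d(S)^\beta,\qquad\mu_\chi=-\sum_{S\in\mG}\chi(S)x(S)\quad(\chi\neq1).
\end{equation}
Such points exist if and only if all $\mu_\chi\geqslant0$. This is Schoenberg's
criterion~\cite{Schoenberg}, and here it can be checked directly. If the
points exist, then $N\mu_\chi=2\|\sum_S\chi(S)p_S\|^2$. Conversely, by the
orthogonality of characters, the points
\[
p_S=\Big(\sqrt{\mu_\chi/2N}\,\chi(S)\Big)_{\chi\neq1}\in\mathbb R^{N-1}
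\]
have the required distances. For $d=d_\psi$ we call their convex hull the
\emph{$E$-simplex} with exponent $\alpha$. The translations of $\mG$ act on it
by isometries, transitively on the vertices, and relabeling the parties gives
a congruent simplex. The matrix with rows $(1,p_S)$ has orthogonal columns, so
the volume is
\begin{equation}\label{vol}
V=V_0\prod_{\chi\neq1}\sqrt{\mu_\chi},\qquad
V_0=\frac{\sqrt N}{2^{(N-1)/2}(N-1)!}.
\end{equation}
Here $V_0$ is the volume of the regular simplex with unit edges.

Deza and Maehara~\cite{DM} showed that the $\alpha$th power of any $N$-point
metric is Euclidean for $\alpha\leqslant0.72/N$. We need the slightly larger
value $\alpha_m$, which the group structure provides easily.

\begin{pro}\label{exist}
Let $0<\alpha\leqslant\alpha_m$. Then the simplex exists, and $V>0$ if and only
if $d$ is positive.
\end{pro}

\begin{proof}
Fix $\chi\neq1$ and let $T$ minimize $d$ among the $N/2$ cuts with $\chi=-1$.
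As $S$ runs over the other $N/2-1$ such cuts, $S+T$ runs over the nonzero cuts
with $\chi=1$. Since $d(S)\geqslant d(T)$ and $\beta<1$,
\[
x(S+T)-x(S)\leqslant[d(S)+d(T)]^\beta-d(S)^\beta\leqslant(2^\beta-1)x(T)
\leqslant\frac{x(T)}{N-1}.
\]
Summing gives $\mu_\chi\geqslant x(T)/2$. So the simplex exists, and $V>0$ if
$d$ is positive. If $d(S)=0$ for some $S\neq0$, two vertices coincide.
\end{proof}

\subsection{Dihedral angles}

For positive $d$ define
\begin{equation}\label{L}
L(S)=\frac1N\sum_{\chi\neq1}\frac{\chi(S)}{\mu_\chi}.
\end{equation}
By Fiedler's correspondence between simplices and graph
Laplacians~\cite{Fiedler,Devriendt}, the dihedral angle opposite the edge
$p_0p_S$ is non-obtuse exactly when $L(S)\leqslant0$. Its relevance here is
that $\partial\ln V/\partial x(S)=-NL(S)/2$. To determine this sign we first
prove a scalar inequality.

Let $0<\beta\leqslant\log_2\frac43$ and
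\begin{equation}\label{lambda}
\lambda=\frac{2(2^\beta-1)}{2-2^\beta}\in(0,1].
\end{equation}
For $0<s<1$ put
\begin{gather}
a=1-s^\beta,\quad b=1-(1-s)^\beta,\quad c=1-a-b,\quad M=a+b+\lambda c,\notag\\
\theta=\frac{a-b}{M},\qquad Q=(1-\theta)^2s^\beta+(1+\theta)^2(1-s)^\beta.
\label{theta}
\end{gather}
Then $a,b,c>0$, the function $c$ increases on $(0,\frac12]$, and
$\theta(1-s)=-\theta(s)$. Since $M\leqslant1$,
\begin{equation}\label{gap}
1-\theta^2\geqslant1-|\theta|\geqslant\lambda c/M\geqslant\lambda c>0.
\end{equation}
A prime will denote the value at a second point $s'$, never a derivative.

\begin{lemma}\label{scalar}
Let $0<s'\leqslant s\leqslant\frac12$ and
$W=(\theta-\theta')^2(s+s')^\beta+(\theta+\theta')^2(1-s+s')^\beta$. For all
$u,u'\geqslant1$,
\begin{align*}
J(u,u'):={}&4-uQ-u'Q'+\max\{u,u'\}W\\
&-\lambda\left[(u+uc-1)(1-\theta'^2)+(u'+u'c'-1)(1-\theta^2)\right]\leqslant0.
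\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1: $4ab\leqslant\lambda^2c^2$.} Equality holds at $s=\frac12$ by
Eq.~\eqref{lambda}. Put $r=1-s$. Using $c+2b=s^\beta+b$ and $c+2a=r^\beta+a$,
\begin{align*}
\frac{\mathrm d}{\mathrm ds}\ln\frac{ab}{c^2}
&=\frac\beta c\left[r^{\beta-1}\Big(1+\frac{s^\beta}{b}\Big)
-s^{\beta-1}\Big(1+\frac{r^\beta}{a}\Big)\right]
=\frac{\beta(sr)^{\beta-1}}{c}\,[\Phi(r)-\Phi(s)],\\
\Phi(t)&=\frac{1-t}{1-t^\beta}-t^{1-\beta}=\frac{1-t^{1-\beta}}{1-t^\beta}.
\end{align*}
The number $\Phi(t)$ is the slope of the chord of $v\mapsto v^{(1-\beta)/\beta}$
between $t^\beta$ and $1$. This function is convex because $\beta<\frac12$, so
$\Phi$ increases. Hence $ab/c^2$ increases on $(0,\frac12]$, as required.

\emph{Step 2.} Put $\sigma=1-c'/c\in[0,1)$. We claim that
\begin{equation}\label{shrink}
a_1:=1-(s+s')^\beta\geqslant\sigma a,\qquad
b_1:=1-(1-s+s')^\beta\geqslant\sigma b.
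\end{equation}
For $v>0$ let $\delta_v(t)=(v+t)^\beta-v^\beta$. Both $c(t)$ and $\delta_v(t)$
vanish at $t=0$, the latter is increasing, and the ratio of their derivatives,
\[
\Big(\frac{v+t}{t}\Big)^{1-\beta}-\Big(\frac{v+t}{1-t}\Big)^{1-\beta},
\]
decreases in $t$. Therefore $c(t)/\delta_v(t)$ decreases, which means that
$\delta_v(s')\leqslant(1-\sigma)\delta_v(s)$. Now $a-a_1=\delta_s(s')$ and
$b-b_1=\delta_{1-s}(s')$, while $\delta_s(s)\leqslant a$ and
$\delta_{1-s}(s)=b$. This proves Eq.~\eqref{shrink}.

\emph{Step 3: $J(1,1)\leqslant0$.} From $a-b=\theta M$ and Step 1,
\begin{align*}
\Delta&:=(1-\theta)^2a+(1+\theta)^2b-\lambda c(1-\theta^2)
=a+b-\lambda c-\theta^2M=\frac{4ab-\lambda^2c^2}{M}\leqslant0,\\
H&:=\Delta-(\theta-\theta')^2a-(\theta+\theta')^2b+\lambda c(\theta'^2-\theta^2)
=(1-\theta'^2)\Delta-(1-\theta')^2\theta^2M\leqslant0.
\end{align*}
Likewise $\Delta'\leqslant0$. Expanding $J(1,1)$, and then using
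Eq.~\eqref{shrink} and $c-c'=\sigma c$, we obtain
\begin{align*}
J(1,1)&=\Delta+\Delta'-(\theta-\theta')^2a_1-(\theta+\theta')^2b_1
+\lambda(c-c')(\theta'^2-\theta^2)\\
&\leqslant(1-\sigma)\Delta+\Delta'+\sigma H\leqslant0.
\end{align*}

\emph{Step 4.} Put $R=Q+\lambda(1+c)(1-\theta'^2)$ and
$\tilde R=Q'+\lambda(1+c')(1-\theta^2)$. Then
\[
J(u,u')=J(1,1)-(u-1)R-(u'-1)\tilde R+(\max\{u,u'\}-1)W.
\]
It remains to show that $R,\tilde R\geqslant W$. By Step 3, the bound
$Q'\leqslant2+2\theta'^2$ and Eq.~\eqref{gap},
\[
R-W=-J(1,1)+4-Q'+\lambda(1-\theta'^2)-\lambda c'(1-\theta^2)
\geqslant2(1-\theta'^2)-\lambda c'\geqslant0.
\]
The same computation with the primes exchanged gives $\tilde R\geqslant W$.
\end{proof}

\begin{theorem}\label{acute}
Let $d$ be positive and $0<\alpha\leqslant\alpha_m$. Then $L(U)\leqslant0$ for
every cut $U\neq0$, with strict inequality if $\alpha<\alpha_m$.
\end{theorem}

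\begin{proof}
By Proposition~\ref{exist}, $L$ is continuous in $\beta\in(0,2\alpha_m]$. As
$\beta\to0$ we have $\mu_\chi\to1$, so $L(U)\to-1/N$ for all $U\neq0$. It is
therefore enough to prove the following claim for $\beta<2\alpha_m$:
\begin{equation}\label{claim}
L(S)\leqslant0\ \text{for all }S\neq0\quad\Longrightarrow\quad
L(U)<0\ \text{for all }U\neq0.
\end{equation}
Indeed, the claim excludes a first $\beta<2\alpha_m$ at which some $L(U)$
vanishes, and the endpoint follows by continuity. Note that $\lambda$ increases
with $\beta$ and equals $2/(N-2)$ at $\beta=2\alpha_m\leqslant\log_2\frac43$.
So Lemma~\ref{scalar} applies, and $\lambda<2/(N-2)$.

Assume the hypothesis of~\eqref{claim}, fix $U\neq0$, and rescale $d$ so that
$d(U)=1$.

\emph{Step 1: reduction to a test function.} Write $L(U)=L_+-L_-$, where
\[
L_\pm=\frac1N\sum_{\chi\neq1,\ \chi(U)=\pm1}\frac1{\mu_\chi}>0.
\]
For real functions on $\mG$ let $(Kw)(S)=-\sum_Tx(S+T)w(T)$ and
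$\la v,w\ra=\sum_Sv(S)w(S)$. Then $K\chi=\mu_\chi\chi$ for $\chi\neq1$. If
$w(S+U)=-w(S)$ for all $S$, then $w=\sum_{\chi(U)=-1}w_\chi\chi$, and the
Cauchy--Schwarz inequality gives
\[
w(0)^2\leqslant L_-\cdot N\sum_\chi\mu_\chi w_\chi^2=L_-\la w,Kw\ra.
\]
To get $L_->L_+$, it suffices to find such a $w$ with $w(0)=L_+$ and
$\la w,Kw\ra<L_+$.

\emph{Step 2: the test function.} Let $\ell(S)=\frac12[L(S)+L(S+U)]$. Then
\begin{equation}\label{ell}
\ell(0)=\ell(U)=L_+,\qquad\sum_S\ell(S)=0,\qquad
K\ell=\tfrac12\mathbf 1_{\{0,U\}}-\tfrac1N.
\end{equation}
By the hypothesis, $P(S)=-\ell(S)/(2L_+)$ is a probability distribution on
$\mG\setminus\{0,U\}$, and it is invariant under $S\mapsto S+U$. Using
Eq.~\eqref{theta}, set
\[
\theta_0=1,\qquad\theta_U=-1,\qquad
\theta_S=\theta\Big(\frac{d(S)}{d(S)+d(S+U)}\Big)\quad(S\neq0,U).
\]
Then $\theta_{S+U}=-\theta_S$. We take $w(S)=\theta_S\ell(S)$.

\emph{Step 3: the quadratic form.} We use the discrete form of the IMS
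localization formula~\cite{CFKS}, which follows by expanding the square:
\begin{equation}\label{ims}
\la w,Kw\ra=\sum_S\theta_S^2\ell(S)(K\ell)(S)
+\frac12\sum_{S,T}(\theta_S-\theta_T)^2\ell(S)\ell(T)x(S+T).
\end{equation}
Let $Y,Y'$ be independent random cuts with law $P$. Write $\theta=\theta_Y$,
\[
q=(1-\theta)^2x(Y)+(1+\theta)^2x(Y+U),\qquad e=x(Y)+x(Y+U)-1,
\]
and let $\theta',q',e'$ be the same quantities for $Y'$. The last identity in
Eq.~\eqref{ell}, evaluated at $0$, gives $L_+\Ex e=\frac12-\frac1N>0$. So the
first sum in Eq.~\eqref{ims} equals
\[
L_+-\frac{2L_+}{N}\,\Ex(1-\theta^2)
=L_+-\frac{2L_+^2}{N-2}\,\Ex Z,\qquad Z=e(1-\theta'^2)+e'(1-\theta^2),
\]
and $\Ex Z=2\,\Ex e\,\Ex(1-\theta^2)>0$. Split the second sum according to
whether two, one or none of $S,T$ lie in $\{0,U\}$. With its factor $\frac12$,
it equals
\[
4L_+^2-2L_+^2\,\Ex q+2L_+^2\,\Ex\left[(\theta-\theta')^2x(Y+Y')\right].
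\]
Averaging the last term over the substitution $Y'\mapsto Y'+U$, we arrive at
\begin{gather}
\frac{\la w,Kw\ra-L_+}{L_+^2}=\Ex I-\Big(\frac2{N-2}-\lambda\Big)\Ex Z<\Ex I,
\label{EI}\\
I=4-q-q'+(\theta-\theta')^2x(Y+Y')+(\theta+\theta')^2x(Y+Y'+U)-\lambda Z.\notag
\end{gather}

\emph{Step 4: $I\leqslant0$ for all values of $Y,Y'$.} Let
$\kappa=d(Y)+d(Y+U)$, $s=d(Y)/\kappa$ and $u=\kappa^\beta$, and similarly for
$Y'$. By Eq.~\eqref{metric}, $\kappa,\kappa'\geqslant d(U)=1$. The quantity $I$
is unchanged by $Y\mapsto Y+U$, by $Y'\mapsto Y'+U$, and by exchanging $Y$ and
$Y'$. So we may assume $s'\leqslant s\leqslant\frac12$. We have $q=uQ$ and
$e=u+uc-1$, and likewise with primes. Eq.~\eqref{metric} also gives
\begin{align*}
d(Y+Y')&\leqslant d(Y)+d(Y')\leqslant\max\{\kappa,\kappa'\}(s+s'),\\
d(Y+Y'+U)&\leqslant d(Y+U)+d(Y')\leqslant\max\{\kappa,\kappa'\}(1-s+s').
\end{align*}
Hence $I\leqslant J(u,u')\leqslant0$ by Lemma~\ref{scalar}. Eq.~\eqref{EI} now
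gives $\la w,Kw\ra<L_+$, which proves~\eqref{claim}.
\end{proof}

\section{Simplex measure}

\subsection{Monotonicity under LOCC}

For a pure state define
\begin{equation}\label{measure}
\mV_\alpha(|\psi\ra)=\Big(\frac V{V_0}\Big)^{\frac1{\alpha(N-1)}}
=\prod_{\chi\neq1}\Big(-\sum_{S}\chi(S)\,d_\psi(S)^{2\alpha}
\Big)^{\frac1{2\alpha(N-1)}},
\end{equation}
and extend it to mixed states by Eq.~\eqref{roof}. In words, a regular simplex
with entanglement $\mV_\alpha$ across every cut has the same volume as the
$E$-simplex. The quantity is homogeneous of degree one in $E$, however small
$\alpha$ is.

\begin{theorem}\label{main}
Let $E$ be triangular and $0<\alpha\leqslant\alpha_m$. Then $\mV_\alpha$ is a
faithful genuine $m$-partite entanglement monotone, invariant under
permutations of the parties.

If $\alpha<\alpha_m$, it is strictly monotone in the following sense. Whenever
LOCC takes a genuinely entangled pure state to a pure-state ensemble and lowers
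the average of $E$ across some cut, it lowers the average of $\mV_\alpha$.
\end{theorem}

\begin{proof}
Permutation invariance holds by construction. By Proposition~\ref{exist},
$\mV_\alpha$ vanishes on a pure state exactly when the state is biseparable.
It is continuous on pure states, so the minimum in Eq.~\eqref{roof} is
attained. Thus the convex roof vanishes exactly on biseparable states.

Let $|\psi\ra$ be genuinely entangled, let $L$ belong to $d_\psi$, and put
\[
\omega(S)=-\frac N{N-1}L(S)\,d_\psi(S)^\beta,\qquad S\neq0.
\]
These weights are nonnegative by Theorem~\ref{acute}. For any pure state
$|\phi\ra$, the inequality of arithmetic and geometric means, together with
Eqs.~\eqref{mu} and~\eqref{L}, gives
\[
\Big(\frac{\mV_\alpha(|\phi\ra)}{\mV_\alpha(|\psi\ra)}\Big)^\beta
\leqslant\frac1{N-1}\sum_{\chi\neq1}\frac{\mu_\chi(\phi)}{\mu_\chi(\psi)}
=\sum_{S\neq0}\omega(S)\Big(\frac{d_\phi(S)}{d_\psi(S)}\Big)^\beta.
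\]
The equality here, with $\phi=\psi$, shows that $\sum_S\omega(S)=1$. Since
$\beta<1$, Jensen's inequality then yields
\begin{equation}\label{tangent}
\mV_\alpha(|\phi\ra)\leqslant\mV_\alpha(|\psi\ra)
\sum_{S\neq0}\omega(S)\frac{d_\phi(S)}{d_\psi(S)}.
\end{equation}

Suppose LOCC turns $|\psi\ra$ into $|\phi_j\ra$ with probability $p_j$. The
protocol is bipartite LOCC across each cut, so
$\sum_jp_jd_{\phi_j}(S)\leqslant d_\psi(S)$ for all $S$. Averaging
Eq.~\eqref{tangent} gives
\begin{equation}\label{avg}
\sum_jp_j\mV_\alpha(|\phi_j\ra)\leqslant\mV_\alpha(|\psi\ra).
\end{equation}
For $\alpha<\alpha_m$ all $\omega(S)>0$, which gives the strict statement. If
instead $|\psi\ra$ is a product across some cut, so is every $|\phi_j\ra$, and
both sides of Eq.~\eqref{avg} vanish.

For a mixed state, refine the protocol so that every outcome is recorded, and
apply Eq.~\eqref{avg} to each member of an optimal decomposition. The
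resulting pure states decompose the output states, so the average convex roof
does not increase. Forgetting outcomes does not increase it either, by
convexity.
\end{proof}

Eq.~\eqref{tangent} uses only Eq.~\eqref{metric}, so we may replace either
$d_\phi$ or $d_\psi$ by the function equal to $1$ on all nonzero cuts. This
gives
\begin{equation}\label{bounds}
\min_{S\neq0}d_\psi(S)\leqslant\mV_\alpha(|\psi\ra)
\leqslant\frac1{N-1}\sum_{S\neq0}d_\psi(S).
\end{equation}

As an example let $E=\tau$. The simplex of $|GHZ_m\ra$ is regular with unit
edges, so $\mV_\alpha(|GHZ_m\ra)=1$. For $|W_m\ra$, a cut with $k$ parties on
one side has tangle $4k(m-k)/m^2$, and Eq.~\eqref{bounds} gives
$\mV_\alpha(|W_m\ra)<1$. The GHZ state therefore ranks above the W state for
every $m$, as Ref.~\cite{XieEberly} requires for $m=3$. Explicitly,
\[
\mV_\alpha(|W_3\ra)=\frac89,\qquad
\mV_\alpha(|W_4\ra)=\left[4(3/4)^{2\alpha}-3\right]^{1/(14\alpha)}.
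\]

\subsection{Optimality of the exponent}

Above $\alpha_m$, no strictly increasing function of the volume is a measure
for all triangular $E$, even if only deterministic LOCC is considered.

\begin{theorem}\label{sharp}
For every $m\geqslant3$ there are a triangular $E$ and a genuinely entangled
$m$-partite pure state with the following property. For every
$\alpha>\alpha_m$, either the $E$-simplex of the state does not exist, or its
volume increases under a deterministic LOCC transformation to another pure
state.
\end{theorem}

\begin{proof}
Fix a cut $U\neq0$ with $k$ parties on one side. Put $n=k(m-k)\geqslant2$ and
$r=2^{n-1}$, and let
\[
h=\min\left\{2\sqrt\tau,\ 1+\sqrt{2t_r},\ 2\right\}.
\]
This function is continuous and concave, and it vanishes exactly on pure
states. We check Eq.~\eqref{metric}, which for four parties is
Eq.~\eqref{tri}. It is clear if $d(S),d(T)\geqslant1$. Otherwise, say
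$d(T)<1$, so that $d(T)=2\sqrt{\tau(T)}$. Since $\sqrt{t_r}$ is the norm of the
tail of the Schmidt vector, Lemma~\ref{schmidt} gives
\[
\sqrt{2t_r(S+T)}-\sqrt{2t_r(S)}\leqslant2\sqrt{2t_1(T)}\leqslant d(T).
\]
The concurrence is triangular. So each of the three entries of the minimum
grows by at most $d(T)$ in passing from $S$ to $S+T$, and $E$ is triangular.

Give a Bell pair to each of the $n$ pairs of parties separated by $U$. Let
$|\psi_\epsilon\ra$, $\frac14\leqslant\epsilon\leqslant\frac12$, be this state
with one pair replaced by $\sqrt{1-\epsilon}|00\ra+\sqrt\epsilon|11\ra$.
Deterministic LOCC converts $|\psi_{1/2}\ra$ into
$|\psi_\epsilon\ra$~\cite{Nielsen}.

The network is a connected bipartite graph, so a cut $S\neq0,U$ separates at
least one pair and at most $n-1$ pairs. Across such a cut $t_1\geqslant\frac14$
and $t_r=0$, whence $d(S)=1$. Across $U$ we have $\tau\geqslant1$ and
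$t_r=\epsilon$, whence $d(U)=1+\sqrt{2\epsilon}$. With $y=d(U)^\beta$,
Eq.~\eqref{mu} gives $\mu_\chi=y$ if $\chi(U)=-1$ and $\mu_\chi=2-y$ otherwise.

If $\beta>1$, then $y>2$ at $\epsilon=\frac12$, and $|\psi_{1/2}\ra$ has no
simplex. If $2\alpha_m<\beta\leqslant1$, then
\[
V^2=V_0^2\,y^{N/2}(2-y)^{N/2-1}.
\]
This is strictly decreasing for $\frac N{N-1}\leqslant y\leqslant2$, and
$y=2^\beta>\frac N{N-1}$ at $\epsilon=\frac12$. Lowering $\epsilon$ slightly
therefore increases $V$.
\end{proof}

\begin{remark}
The proofs of monotonicity and optimality apply unchanged to any subgroup of
$\mG$ of order at least four, with $N$ replaced by that order. The subgroup
$\{0,AB|CD,AC|BD,AD|BC\}$ gives the tetrahedron with equal opposite edges of
Ref.~\cite{Guo}, where the monotonicity of its volume was left open. The
quantity $V^{1/(3\alpha)}$ is a monotone for all triangular $E$ if and only if
$\alpha\leqslant\frac12\log_2\frac43$. It is not genuine, because it ignores
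the one-party cuts.
\end{remark}

\begin{remark}
The exponent $\alpha_m\sim2^{-m}/\ln2$ is exponentially small, and this cannot
be avoided even for $E_f$. Let $m=2n$ with $n\geqslant4$ even, and let
$\beta\leqslant1$. In suitable local dimension there are absolutely maximally
entangled states~\cite{Helwig}, for which $d(S)=\min\{|S|,m-|S|\}$ after
rescaling. For $\chi(S)=(-1)^{|S|}$, summation by parts gives
\[
\mu_\chi=\sum_{j=1}^n(-1)^{j-1}g_j,\qquad
g_j=\binom{2n-1}{j-1}\int_{j-1}^j\beta v^{\beta-1}\,\mathrm dv.
\]
For $3\leqslant j<n$ we have
$g_{j+1}/g_j\geqslant(2n-j)(j-1)/j^2\geqslant1$. At $j=n-1$ this gives
$g_n-g_{n-1}\geqslant g_n/(2n+2)$. Since $g_1=1$ and
$g_n\geqslant\binom{2n-1}{n-1}\beta/n$,
\[
\mu_\chi\leqslant1-\binom{2n-1}{n-1}\frac{\alpha}{n(n+1)}.
\]
So the mere existence of the $E_f$-simplex requires $\alpha=O(m^{5/2}2^{-m})$.
Other values of $m$ follow by adding at most three unentangled parties.
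\end{remark}

\section{Conclusion and discussion}

The $E$-triangle extends to a symmetric simplex for any number of parties, and
the volume of this simplex gives a faithful genuine entanglement monotone with
a closed formula on pure states. Besides the bipartite monotonicity of $E$,
the only input is the triangle relation~\eqref{tri}. Some such input is
necessary, since the triangular faces of the simplex force that relation for
$E^\alpha$. Proposition~\ref{trace} supplies it for a power of every
trace-form monotone and shows that continuity alone does not.

The range $\alpha\leqslant\frac12\log_2\frac N{N-1}$ is exact for the class of
triangular measures, but an individual measure may allow more. For the tangle,
the vectors $F_S|\psi\ra^{\otimes2}$ realize the simplex at $\alpha=1/2$ for
every $m$. This restates the concurrence vectors of Ref.~\cite{Bernal} and the
shadow inequalities of Rains~\cite{Rains}. We have not determined the largest
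exponent at which the volume is monotone for the tangle or for $E_f$
individually.

\end{document}
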